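\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\RG}{R\Gamma}
\newcommand{\OC}{\mathcal O_C}
\newcommand{\rel}{\mathrm{rel}}
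\newcommand{\dR}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}

\title{Local acyclicity of quotient stacks via proper base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth proper scheme over a $p$-adic ring of integers, acted on by a parabolic subgroup $P$ of a reductive group. Kubrak and Prikhodko proved that the algebraic and the Raynaud generic fibers of $[X/P]$ have the same \'etale cohomology with $\mbb Z_p$-coefficients. We give a short proof that needs neither $p$-adic Hodge theory nor sheaves on rigid analytic stacks. It rests on proper base change and on one explicit degeneration of the universal torsor under a Borel subgroup to the trivial torsor. The proof treats all primes at once and does not use the smoothness of $X$.
\end{abstract}

\tableofcontents

\section{Introduction}
An Artin stack over a $p$-adic ring of integers has two generic fibers. The algebraic one is related to topology by Artin's comparison theorem, and the Raynaud one is related to de Rham cohomology by prismatic cohomology. To pass from topology to de Rham cohomology, as in Totaro's conjecture on classifying spaces, one has to compare the two. This is the content of the main theorem of Kubrak and Prikhodko in \cite{KP21}. Here we deduce that theorem from standard facts about \'etale cohomology of schemes.

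\subsection{Local acyclicity}
Let $C$ be a complete algebraically closed non-archimedean extension of $\mbb Q_p$. For a flat Artin stack $\mc X$ of finite presentation over $\OC$ there is a natural map
$$
\Upsilon_{\mc X}\colon \RG(\mc X_C,\Lambda)\longrightarrow \RG(\widehat{\mc X}_C,\Lambda)
$$
from the \'etale cohomology of the algebraic generic fiber to that of the Raynaud generic fiber (Construction \ref{con:Upsilon}). Following \cite{KP21}, $\mc X$ is called \emph{$\Lambda$-locally acyclic} if this map is an equivalence. Proper schemes have this property, but for $\Lambda=\mbb F_p$ the affine line does not.

\begin{thm*}[\ref{thm:main}]
Let $P$ be a parabolic subgroup of a reductive group scheme $G$ over $\OC$, and let $X$ be a flat proper $\OC$-scheme with an action of $P$. Then $[X/P]$ is $\Lambda$-locally acyclic for every finite abelian group $\Lambda$, and for $\Lambda=\mbb Z_\ell$ with $\ell$ any prime, including $\ell=p$.
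\end{thm*}

The case $P=G$ is allowed. Taking $C=\mbb C_p$, $\Lambda=\mbb Z_p$ and $X$ smooth, with all the data defined over a finite extension of $\mbb Z_p$, one gets \cite[Theorem 5.6.2]{KP21}.

The proof in \cite{KP21} treats in turn $B\mbb G_m$, conical quotients $[\mbb A^n/T]$, the classifying stack $BB$ of a Borel subgroup, $[X/B]$, and $[X/P]$. The first three cases go through Hodge and prismatic cohomology of stacks and the prismatic \'etale comparison. The fourth uses a theory of \'etale sheaves on rigid analytic stacks, developed there for this purpose. Bhatt and Li \cite{BL21} found a shorter argument for the injectivity of $\Upsilon_{BG}$ on $\mbb F_p$-cohomology, using Ekedahl's approximation of $BG$ by projective varieties. It suffices for Totaro's conjecture but does not give surjectivity. With $\mbb Q_p$-coefficients, local acyclicity holds for all smooth Hodge-proper stacks \cite{KP22}. We are not aware of another proof of the full integral statement.

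\subsection{Outline of the proof}
It is enough to treat $\Lambda=\mbb F_\ell$. There are three steps.

\textit{Step 1. Relative cohomology.} The fiber of $\Upsilon_{\mc X}$ is the cohomology $H^*_\rel(\mc X)$ of $\mc X$ relative to its special fiber (Proposition \ref{prop:fiber}). This is a general fact about affine schemes, and it removes analytic geometry from the problem.

\textit{Step 2. The lowest degree.} Let $H$ be a connected group and $Y$ a proper $H$-scheme. If $H^*_\rel(BH)$ vanishes below degree $d$, then by proper base change so does $H^*_\rel([Y/H])$. If $Y_C$ is connected, the two also agree in degree $d$ (Lemma \ref{lem:lowest}). Taking $Y=X$ and $Y=P/B$ reduces the theorem to showing that $H^*_\rel(BB)$ has no lowest nonzero group.

\textit{Step 3. A proper homotopy.} We write down a $(\mbb P^1)^r$-bundle over $BB$ with two sections, and a $B$-torsor on it that is universal along one section and trivial along the other (Proposition \ref{prop:homotopy}). By Step 2 the two sections induce the same map in the lowest degree. So in that degree the identity of $H^*_\rel(BB)$ is zero.

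\begin{rem}[Sources of the ideas]
Step 1 is an observation of Kubrak and Prikhodko \cite[Remark 4.1.17]{KP21}, based on \cite{BM21}, which they do not use in their proof. The passage to a Borel subgroup, the contracting torus action on its unipotent radical, and the use of connectedness to trivialize higher direct images (compare \cite[Proposition 4.1.24]{KP21}) all occur in their argument. The idea of comparing sections of projective bundles when $\mbb A^1$-invariance fails comes from Annala--Iwasa \cite{AI22} and Annala--Hoyois--Iwasa \cite{AHI25}, who apply it to $B\mathrm{GL}_n$ and $[\mbb A^1/\mbb G_m]$. Our contribution is the homotopy of Step 3 for an arbitrary Borel subgroup and its use in the lowest degree of relative cohomology, which makes all computations of cohomology unnecessary.
\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:relative} contains Steps 1 and 2. Section \ref{sec:acyclicity} contains Step 3 and the proof of the theorem. Section \ref{sec:application} recalls how the generalized form of Totaro's conjecture follows. No result of \cite{KP21} is used as an input.

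\subsection{Notations and conventions}
\begin{enumerate}
\item In Sections \ref{sec:relative} and \ref{sec:acyclicity} the base is $\OC$. It is a strictly henselian local ring whose spectrum has two points. A \emph{stack} is an Artin $1$-stack of finite presentation over the base with affine diagonal. The quotient of a separated finitely presented scheme by a smooth affine group is such a stack.
\item Cohomology is \'etale unless stated otherwise. For a stack it is taken on the big \'etale site. It is therefore functorial for all morphisms and can be computed on the \v Cech nerve of any smooth atlas. We put $\RG(-,\mbb Z_\ell)=R\lim_n\RG(-,\mbb Z/\ell^n)$.
\item We write $\widehat A$ for the $p$-adic completion of a ring $A$, and $j\colon S_C\to S$ for the open embedding of the generic fiber of an $\OC$-scheme $S$.
\item Reductive group schemes have connected fibers, as in \cite{Con14}. Connected schemes are nonempty.
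\end{enumerate}

\section{\'Etale cohomology relative to the special fiber}\label{sec:relative}
In this section we restate local acyclicity as the vanishing of a relative cohomology theory. We then study this theory on quotients of proper schemes.

\subsection{The two generic fibers}
\begin{construction}\label{con:Upsilon}
Let $\mc X$ be a flat stack. Choose a smooth surjection $\Spec A_0\to\mc X$. Its \v Cech nerve is a simplicial affine scheme $\Spec A_\bullet$. The stack $\mc X_C$ is presented by $\Spec A_\bullet[\frac1p]$, and the Raynaud generic fiber $\widehat{\mc X}_C$ is presented by the simplicial affinoid space $\Sp\widehat A_\bullet[\frac1p]$. The comparison map of \cite[Construction 4.1.14]{KP21}, written on this atlas, is the totalization of the pullback maps:
$$
\Upsilon_{\mc X}\colon \Tot\RG(\Spec A_\bullet[\tfrac1p],\Lambda)\longrightarrow\Tot\RG(\Sp\widehat A_\bullet[\tfrac1p],\Lambda).
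$$
\end{construction}

We use three known facts about a flat finitely presented $\OC$-algebra $A$. They hold for every finite abelian group $\Lambda$.
\begin{enumerate}
\item[(a)] (Affinoid comparison, \cite[Corollary 3.2.2]{Hub96}.) Pullback gives $\RG(\Spec\widehat A[\frac1p],\Lambda)\simeq\RG(\Sp\widehat A[\frac1p],\Lambda)$.
\item[(b)] (Formal gluing, \cite[Corollary 1.17]{BM21}.) The following square is cartesian:
$$
\xymatrix{
\RG(\Spec A,\Lambda)\ar[r]\ar[d]&\RG(\Spec A[\frac1p],\Lambda)\ar[d]\\
\RG(\Spec\widehat A,\Lambda)\ar[r]&\RG(\Spec\widehat A[\frac1p],\Lambda).}
$$
\item[(c)] (The Gabber--Huber theorem on henselian pairs, \cite{Gab94}, \cite[Corollary 1.18]{BM21}.) Restriction gives $\RG(\Spec\widehat A,\Lambda)\simeq\RG(\Spec A/p,\Lambda)$.
\end{enumerate}

From now on fix a prime $\ell$, possibly equal to $p$.

\begin{defn}
For an $\OC$-scheme $S$ let $J(S)$ be the group of locally constant functions $S\to\mbb F_\ell$ that vanish on the special fiber. This is a sheaf on the big \'etale site, and its restriction to the small site of any $S$ is $j_!\mbb F_\ell$. The \emph{relative cohomology} of a stack $\mc X$ is
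$$H^n_\rel(\mc X):=H^n(\mc X,J).$$
\end{defn}

\begin{prop}\label{prop:fiber}
For a flat stack $\mc X$ and $\Lambda=\mbb F_\ell$ one has $\fib(\Upsilon_{\mc X})\simeq\RG(\mc X,J)$. In particular $\mc X$ is $\mbb F_\ell$-locally acyclic if and only if $H^*_\rel(\mc X)=0$.
\end{prop}
\begin{proof}
Let first $\mc X=\Spec A$. By (a), $\Upsilon_{\mc X}$ is the right vertical map in (b), so it has the same fiber as the left vertical map. By (c) this fiber is
$$
\fib\bigl(\RG(\Spec A,\mbb F_\ell)\to\RG(\Spec A/p,\mbb F_\ell)\bigr)\simeq\RG(\Spec A,j_!\mbb F_\ell).
$$
All these equivalences are induced by maps natural in $A$. Apply them to $A_\bullet$ and totalize.
\end{proof}

\begin{ex}\label{ex:point}
We have $H^*_\rel(\Spec\OC)=0$. Indeed, over a strictly henselian ring $\RG$ is the stalk at the closed point, and this stalk of $j_!\mbb F_\ell$ is zero.
\end{ex}

\subsection{Quotients of proper schemes}
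Recall the proper base change theorem \cite[Expos\'e XII, Th\'eor\`eme 5.1]{SGA4}: the higher direct images of a torsion abelian sheaf under a proper morphism of schemes commute with arbitrary base change. The torsion need not be prime to the residue characteristics.

\begin{lem}\label{lem:lowest}
Let $H$ be a smooth affine group scheme with $H_C$ connected. Let $Y$ be a flat proper scheme with an action of $H$, and let $f\colon[Y/H]\to BH$ be the projection. Suppose that $H^a_\rel(BH)=0$ for all $a<d$. Then:
\begin{enumerate}
\item[(1)] $H^a_\rel([Y/H])=0$ for all $a<d$.
\item[(2)] If $Y_C$ is connected, then $f^*\colon H^d_\rel(BH)\to H^d_\rel([Y/H])$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
Put $V^b=H^b(Y_C,\mbb F_\ell)$, a finite-dimensional vector space. We claim that $R^bf_*J\simeq J\otimes V^b$.

Over a scheme $S\to BH$ the map $f$ is, \'etale locally on $S$, the projection $Y\times S\to S$. By proper base change the restrictions of $R^bf_*J$ to the small sites of such schemes $S$ are compatible with all pullbacks. So $R^bf_*J$ is determined by its restriction $\mc F$ to the small site of the atlas $\Spec\OC\to BH$, together with the descent datum. The latter is an automorphism $\sigma$ of the pullback of $\mc F$ to $H$ that is the identity along the unit section. Again by proper base change, $\mc F$ has stalk $0$ at the closed point and stalk $V^b$ at the generic point. Hence $\mc F=j_!V^b$, and $\sigma$ is a locally constant function $H_C\to\Aut(V^b)$. Since $H_C$ is connected, $\sigma=\id$. This proves the claim.

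The Leray spectral sequence of $f$ now reads
$$
E_2^{a,b}=H^a_\rel(BH)\otimes V^b\ \Longrightarrow\ H^{a+b}_\rel([Y/H]).
$$
Its only possibly nonzero term of total degree $\le d$ is $E_2^{d,0}$. This gives (1) and shows that the edge map $H^d(BH,f_*J)\to H^d_\rel([Y/H])$ is an isomorphism. If $Y_C$ is connected, then $V^0=\mbb F_\ell$ and the unit $J\to f_*J$ is an isomorphism, which gives (2).
\end{proof}

\section{Local acyclicity of quotients by parabolic subgroups}\label{sec:acyclicity}
In this section we construct the homotopy announced in the introduction and combine it with Lemma \ref{lem:lowest}.

Let $P$ be a parabolic subgroup of a reductive group scheme $G$. We need the following structure theory \cite[Sections 5.1, 5.2]{Con14}. The group $P$ is smooth and affine with connected fibers. Since $\OC$ is strictly henselian, $G$ is split and $P$ contains a Borel subgroup $B=U\rtimes T$ with $T$ a split torus. The quotient $P/B$ is a smooth proper scheme with connected fibers. If $\Phi^+$ is the set of roots of $T$ in $U$, taken in a fixed order, the root subgroups $u_\alpha\colon\mbb G_a\to U$ give an isomorphism of schemes
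$$
\mbb A^{\Phi^+}\xrightarrow{\ \sim\ }U,\quad (c_\alpha)\mapsto\prod_\alpha u_\alpha(c_\alpha),
\qquad\text{and}\qquad t\,u_\alpha(c)\,t^{-1}=u_\alpha(\alpha(t)c).
$$

\subsection{A degeneration of the universal $B$-torsor}
We first embed $B$ in a monoid that has an element fixed by all right translations. Monoids with solvable unit group, such as this one, are familiar objects; see for instance \cite{Zai23}.

\begin{construction}\label{con:monoid}
Choose a basis $\lambda_1,\dots,\lambda_r$ of the cocharacter lattice of $T$ such that $\langle\alpha,\lambda_i\rangle>0$ for all $\alpha\in\Phi^+$ and all $i$. To find one, take a primitive $\lambda_1$ that is positive on $\Phi^+$, extend it to a basis, and add a large multiple of $\lambda_1$ to the other basis vectors. This identifies $T$ with $\mbb G_m^r\subset\mbb A^r$, and each $\alpha\in\Phi^+$ becomes a monomial with positive exponents. Thus $\alpha$ extends to a function on $\mbb A^r$ that respects coordinatewise multiplication and vanishes at $0$. For $x\in\mbb A^r$ put
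$$
x*\prod_\alpha u_\alpha(c_\alpha):=\prod_\alpha u_\alpha(\alpha(x)c_\alpha).
$$
This is an action of the multiplicative monoid $\mbb A^r$ on the scheme $U$, with $0*u=1$ and $t*u=tut^{-1}$ for $t\in T$. The polynomial identity $x*(uv)=(x*u)(x*v)$ holds after inverting $x_1\cdots x_r$, so it holds for all $x$. We can therefore form the semidirect product
$$
M:=U\rtimes\mbb A^r,\qquad (u,x)(u',x')=\bigl(u\,(x*u'),\,xx'\bigr).
$$
It is a monoid scheme containing $B=U\rtimes T$. The element $e:=(1,0)\in M$ satisfies $eb=e$ for all $b\in B$.
\end{construction}

\begin{prop}\label{prop:homotopy}
There exist an action of $B$ on $Y=(\mbb P^1)^r$, two sections $s_0,s_1$ of the projection $f\colon[Y/B]\to BB$, and a morphism $g\colon[Y/B]\to BB$ such that $g\circ s_1\simeq\id_{BB}$ and $g\circ s_0$ factors through $\Spec\OC$.
\end{prop}
\begin{proof}
Consider the open subscheme
$$
Z:=\bigl\{((v,x),y)\in M\times\mbb A^r\ \big|\ (x_i,y_i)\in\mbb A^2\smallsetminus0\text{ for all }i\bigr\}\simeq U\times(\mbb A^2\smallsetminus0)^r.
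$$
Write $\bar b$ for the image of $b\in B$ in $T$, and let $B\times B$ act on $Z$ by
$$
(b_1,b_2)\cdot(m,y)=(b_1mb_2^{-1},\ \bar b_1y).
$$
In coordinates, an element $(u,t)$ of the first factor sends $(v,x,y)$ to $(u\cdot tvt^{-1},tx,ty)$. So $U$ acts by left translations on $v$, and $T$ acts on $Z/U=(\mbb A^2\smallsetminus0)^r$ by scaling each factor. Hence
$$
Z\longrightarrow Y,\qquad (v,x,y)\mapsto([x_1:y_1],\dots,[x_r:y_r])
$$
is a torsor under the first copy of $B$. The action of the second copy descends to $Y$, and $[Y/B]\simeq[Z/(B\times B)]$. Under this equivalence $f$ is induced by the second projection $B\times B\to B$. Let $g$ be the map induced by the first projection.

Consider the two $\OC$-points
$$z_1=\bigl(1_M,(0,\dots,0)\bigr)\qquad\text{and}\qquad z_0=\bigl(e,(1,\dots,1)\bigr)$$
of $Z$. The point $z_1$ is fixed by all pairs $(b,b)$. The point $z_0$ is fixed by all pairs $(1,b)$, because $eb^{-1}=e$. Together with the homomorphisms $b\mapsto(b,b)$ and $b\mapsto(1,b)$, these points define maps $s_1,s_0\colon BB\to[Z/(B\times B)]$. The second components of both homomorphisms are the identity, so $s_1$ and $s_0$ are sections of $f$. The first components are the identity and the trivial homomorphism, which gives the assertions about $g\circ s_1$ and $g\circ s_0$.
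\end{proof}

\begin{ex}
For $B=\mbb G_m$ the stack $[Y/B]$ parametrizes lines in $\mc L\oplus\mc O$, where $\mc L$ is the universal line bundle. The map $g$ classifies the tautological line, and $s_1,s_0$ are given by the two summands.
\end{ex}

\subsection{The case of $BP$}
\begin{prop}\label{prop:BP}
We have $H^*_\rel(BP)=0$.
\end{prop}
\begin{proof}
We argue by induction on the degree. Let $d\ge0$ and assume that $H^a_\rel(BP)=0$ for $a<d$. Since $[(P/B)/P]\simeq BB$, Lemma \ref{lem:lowest} for the action of $P$ on $P/B$ gives
$$
H^a_\rel(BB)=0\ \text{ for }a<d,\qquad H^d_\rel(BP)\simeq H^d_\rel(BB).
$$
We may then apply Lemma \ref{lem:lowest} to the action of $B$ on $Y=(\mbb P^1)^r$ from Proposition \ref{prop:homotopy}. It shows that $f^*\colon H^d_\rel(BB)\to H^d_\rel([Y/B])$ is an isomorphism. Both $s_0^*$ and $s_1^*$ are left inverse to it, so they are equal. Hence on $H^d_\rel(BB)$ we have
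$$
\id=s_1^*g^*=s_0^*g^*.
$$
The last map factors through $H^d_\rel(\Spec\OC)$, which is zero by Example \ref{ex:point}. Thus $H^d_\rel(BP)\simeq H^d_\rel(BB)=0$.
\end{proof}

\subsection{The general case}
\begin{thm}\label{thm:main}
Let $P$ be a parabolic subgroup of a reductive group scheme $G$ over $\OC$, and let $X$ be a flat proper $\OC$-scheme with an action of $P$. Then
$$
\Upsilon_{[X/P]}\colon\RG([X/P]_C,\Lambda)\longrightarrow\RG(\widehat{[X/P]}_C,\Lambda)
$$
is an equivalence for every finite abelian group $\Lambda$, and for $\Lambda=\mbb Z_\ell$ with $\ell$ any prime.
\end{thm}
\begin{proof}
By Proposition \ref{prop:BP}, Lemma \ref{lem:lowest}(1) applies to the action of $P$ on $X$ for every $d$. So $H^*_\rel([X/P])=0$, and Proposition \ref{prop:fiber} gives the case $\Lambda=\mbb F_\ell$ for every prime $\ell$. A finite abelian group is an iterated extension of such groups, and the case of $\mbb Z_\ell$ follows by passing to the derived limit.
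\end{proof}

\section{Application}\label{sec:application}
For completeness we deduce the generalized form of Totaro's conjecture \cite[Theorem 5.6.3]{KP21} from Theorem \ref{thm:main}. The deduction is the semicontinuity argument of \cite{KP21} and \cite{BL21}, and we claim no novelty for it. It is the only place where prismatic cohomology appears.

\subsection{Totaro's inequality}
Let $K$ be a finite extension of $\mbb Q_p$ with residue field $k$, let $C=\mbb C_p$, and fix an isomorphism $\mbb C_p\simeq\mbb C$. Let $P$ be a parabolic subgroup of a reductive group scheme over $\mc O_K$, acting on a smooth proper $\mc O_K$-scheme $X$. Put $\mc X=[X/P]$.

\begin{lem}\label{lem:finite}
Each $H^n_\dR(\mc X_k/k)$ is finite-dimensional.
\end{lem}
\begin{proof}
We may base change everything to $\bar k$, where $P$ contains a Borel subgroup $B=U\rtimes T$. For a finite-dimensional representation $V$ of $P$ one has $H^*(P,V)\simeq H^*(B,V)$ by \cite[II.4.7]{Jan03}. The latter is computed by the complex $(V\otimes\bar k[U]^{\otimes\bullet})^T$. Its terms are finite-dimensional, because the weights of $\lambda_1$ on the coordinates of $U$ are nonzero and of one sign. As $X$ is proper, it follows that every $P$-equivariant vector bundle on $X$ has finite-dimensional cohomology groups on $[X/P]$.

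The $i$-th exterior power of the cotangent complex of $[X/P]$ has a finite filtration with graded pieces $\Omega^a_X\otimes\Sym^b((\Lie P)^\vee)[-b]$, where $a+b=i$ (see \cite{Tot18}). So the Hodge cohomology groups are finite-dimensional, and the Hodge--de Rham spectral sequence finishes the proof.
\end{proof}

\begin{thm}
For every $n\ge0$ one has
$$\dim_{\mbb F_p}H^n_{P(\mbb C)}(X(\mbb C),\mbb F_p)\le\dim_kH^n_\dR(\mc X_k/k).$$
\end{thm}
\begin{proof}
Fix a Breuil--Kisin prism $W(k)[[w]]$ for $\mc O_K$ and a map from it to $A_{\mathrm{inf}}$ given by $p$-power roots of the uniformizer. Modulo $p$ this is a flat map $k[[w]]\to\OC^\flat$. For a smooth affine $\mc O_K$-scheme $S$, let $N(S)$ be the prismatic cohomology of $\widehat S$ modulo $p$. It is a derived $w$-complete object of $D^{\ge0}(k[[w]])$ with a Frobenius-semilinear endomorphism $\varphi$. By \cite[Theorem 1.8]{BS22} there are natural equivalences
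$$
\mathrm{Frob}_k^*\bigl(N(S)\otimes^L_{k[[w]]}k\bigr)\simeq\RG_\dR(S_k/k),\qquad
\bigl((N(S)\,\widehat\otimes_{k[[w]]}\,\OC^\flat)[\tfrac1w]\bigr)^{\varphi=1}\simeq\RG(\widehat S_C,\mbb F_p).
$$
Let $N=\Tot N(S_\bullet)$, where $S_\bullet$ is the \v Cech nerve of a smooth affine atlas of $\mc X$. Cones, derived completion and flat base change commute with totalizations in $D^{\ge0}$. So both equivalences hold with $N$ and $\mc X$ in place of $N(S)$ and $S$.

The first one gives $\dim_kH^n(N)/w\le\dim_kH^n_\dR(\mc X_k/k)$. By Lemma \ref{lem:finite} and the derived Nakayama lemma, each $H^n(N)$ is then finitely generated. Hence the completion in the second equivalence can be dropped. For a Frobenius-semilinear endomorphism $\varphi$ of an $m$-dimensional vector space over the algebraically closed field $C^\flat$, the map $\varphi-1$ is surjective and its kernel has $\mbb F_p$-dimension at most $m$. Applying this to the spaces $H^*(N)\otimes_{k[[w]]}C^\flat$ we get
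$$
\dim_{\mbb F_p}H^n(\widehat{\mc X}_C,\mbb F_p)\le\rk H^n(N)\le\dim_kH^n(N)/w\le\dim_kH^n_\dR(\mc X_k/k).
$$
By Theorem \ref{thm:main} the group on the left is $H^n(\mc X_C,\mbb F_p)$. Artin's comparison theorem \cite[Expos\'e XVI, Th\'eor\`eme 4.1]{SGA4}, applied to the simplicial scheme $P^\bullet\times X$ over $\mbb C$, identifies it with $H^n_{P(\mbb C)}(X(\mbb C),\mbb F_p)$.
\end{proof}

Totaro's original inequality is the case where $P=G$ and $X=\Spec\mc O_K$.

\end{document}
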